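\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\var}{\mathrm{var}}
\newcommand{\St}{\mathit{St}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\exend}{\par\noindent\textit{End of example}}

\title{Valuations for Proving Chain-Form Conversions Correct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenblueth gave two transformations of logic programs into ``chain''
form, the first for moded programs and the second for all definite
programs. He justified each by an unfold/fold derivation that
introduces, rearranges, and finally removes several families of
equations.

We replace each derivation by a few lines of reasoning in an arbitrary
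model. The unit clauses of the transformed program supply valuations,
and the subgoals between them force these valuations to agree. The
theorem for moded clauses is proved exactly as stated. The theorem for
definite clauses turns out to be false if only the axioms listed in its
statement are allowed: the original derivation also uses the
injectivity of function symbols. We prove the theorem with this
assumption made explicit, show that every noninjective function yields
a counterexample, and show that the transformation itself needs no
change.
\end{abstract}

\section{Introduction}

In a chain clause each subgoal hands a single value to the next, so
that the body denotes a composition of binary relations.
\citet{r02} exploited this fact to write concise deterministic
metainterpreters. Their applicability to other programs rests on two
theorems, saying that a moded clause and an arbitrary definite clause,
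respectively, imply their chain forms. Our aim is to give simpler
proofs of both theorems.

The chain form keeps on a stack the variables whose values must survive
a call. This device goes back to the exhaustive-search compilers of
\citet{ueda} and \citet{tamaki}. Rosenblueth isolated it as a
transformation of moded programs, applied it to parsing-based inference
\citep{r96,rp98}, and then extended it to definite programs
\citep{r02}. Both transformations below are his, as are the clauses in
our two examples.

The proofs in \citep{r02} are syntactic. They separate the occurrences
of each variable by means of an equation-introduction lemma, reorganise
the resulting equations by transitivity and factoring, and fold three
times, passing through an intermediate ``prechain'' form. Care is
needed because folding may break the link between two occurrences of a
variable \citep{ts84}.

The theorems, however, only assert logical implications, and so we may
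test them in a model. Suppose that the body of the chain clause is
true. Each of its auxiliary unit clauses then holds under a valuation
of its own. Since a call returns the stack it received,
\emph{neighbouring valuations agree on everything stored in the stack}.
We will see that they therefore amount to one valuation, under which
the original clause can be applied.

After fixing notation in Sect.~\ref{prelim}, we use this argument in
Sect.~\ref{moded} to prove Theorem~1 of \citep{r02}.

Section~\ref{definite} treats Theorem~2 of \citep{r02}. Here the
argument is shorter still, but the statement needs a
correction.\footnote{We refer throughout to the arXiv version of
\citep{r02}.} The only injectivity axiom it lists is the one for the
list constructor, and with that axiom alone it fails for
$p(X)\leftarrow q(f(X))$. It holds for every clause if the completed
definitions are accompanied by the injectivity axioms for function
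symbols, as they are in the completion of \citet{clark}. We prove a
version that includes this one and also covers two cases in which the
listed axioms suffice.

Only the basic semantics of first-order logic \citep{lloyd} is assumed.

\section{Chain Clauses and Their Models}
\label{prelim}

We write $\var(e)$ for the set of variables of $e$. As in \citep{r02},
angled brackets are another notation for lists. Thus $\tup{s|t}$ is
$[s|t]$, and if $\tilde t$ is a tuple $t^1,\ldots,t^r$ of terms, then
$\tup{s|\tilde t}$ is $[s,t^1,\ldots,t^r]$.

Let $C$ be a clause with head predicate $p$ and body predicates
$q_1,\ldots,q_n$, where $n\ge0$. Both transformations replace $C$ by
the chain clause $\hat C$:
\begin{multline*}
\hat p(U_0,U_n')\leftarrow
h_0(U_0,U_0'),\ \hat q_1(U_0',U_1),\ h_1(U_1,U_1'),\ \ldots,\\
\hat q_n(U_{n-1}',U_n),\ h_n(U_n,U_n')
\end{multline*}
Here the $h_j$'s are distinct new predicate symbols, and $\hat r$ is a
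new symbol associated with the predicate symbol $r$. The
transformations differ in how they define the new predicates. In these
definitions, $\St$ is a variable not occurring in $C$, and a
\emph{stack for} a set $\{X_1,\ldots,X_d\}$ of variables is any term
$[X_1,\ldots,X_d|\St]$ listing that set; for the empty set it is $\St$.

Three kinds of axiom will appear. The \emph{standard equality theory}
for $C$ says that $=$ is an equivalence relation respected by the
function and predicate symbols of $C$. The \emph{iff axiom} for a
function symbol $f$ is
\[
f(X_1,\ldots,X_k)=f(Y_1,\ldots,Y_k)\ \leftrightarrow\
X_1=Y_1\ \&\ \cdots\ \&\ X_k=Y_k
\]
We always assume it for the list constructor. The \emph{completed
definition} of a new predicate with the single clause
$r(s,s')\leftarrow B$ is
\[
r(U,U')\ \leftrightarrow\ \exists\tilde Z\,(U=s\ \&\ U'=s'\ \&\ B)
\]
where $\tilde Z$ lists the variables of that clause.

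In a model of such axioms, $=$ is a congruence for all the symbols
involved. (For the new predicates, note that $U$ and $U'$ occur on the
right only in equations.) Taking the quotient changes the truth of no
sentence, so we need only consider models in which $=$ is identity.
A \emph{valuation} $\nu$ maps variables to elements of the model, and
$\nu(s)$ is the resulting value of a term or tuple $s$.

Let $F$ be a set of function symbols whose iff axioms hold. Call a
variable $X$ \emph{$F$-visible} in a term $s$ if some occurrence of $X$
in $s$ is enclosed only by symbols of $F$. Cancelling these symbols one
at a time, from the outside, gives:
\begin{equation}
\text{if $\nu(s)=\nu'(s)$ and $X$ is $F$-visible in $s$, then
$\nu(X)=\nu'(X)$.}
\label{cancel}
\end{equation}
In particular, two valuations giving the same value to a stack agree on
all its variables, including $\St$.

\section{Correctness of the Conversion of Moded Programs}
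\label{moded}

A clause
\begin{equation}
p(t_0,t_n')\leftarrow q_1(t_0',t_1),\ \ldots,\ q_n(t_{n-1}',t_n)
\qquad n\ge0
\label{modedcl}
\end{equation}
is \emph{moded} when:
\begin{enumerate}
\item each variable of $t_k'$ occurs in some $t_i$ with $i\le k$, for
$k=0,\ldots,n$; and
\item the sets $\var(t_0),\ldots,\var(t_n)$ are pairwise disjoint.
\end{enumerate}

\begin{example}
The chain form of the list-splitting clause
\[
\mathit{sp}(\tup{[A|N]},\tup{[A|L],M})\leftarrow
\mathit{sp}(\tup{N},\tup{L,M})
\]
surrounds the recursive call by the predicates
\begin{align*}
&h_0(\tup{\St,[A|N]},\ \tup{[A|\St],N})\leftarrow\\
&h_1(\tup{[A|\St],L,M},\ \tup{\St,[A|L],M})\leftarrow
\end{align*}
If its body is true, these unit clauses are used under some valuations
$\nu_0$ and $\nu_1$. The call between them preserves the stack
$[A|\St]$, so $\nu_0$ and $\nu_1$ agree on $A$ and $\St$. We can
therefore apply the original clause, taking $A,N$ from $\nu_0$ and
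$L,M$ from $\nu_1$.
\exend
\end{example}

The general case differs only in that a variable may cross several
calls.

\begin{theorem}
\label{thm:moded}
Let $C$ be the moded clause~\eqref{modedcl}. For $j=0,\ldots,n+1$, let
$\Sigma_j$ be a stack for
\[
\Pi_j=\bigcup_{i<j}\var(t_i)\ \cap\ \bigcup_{k\ge j}\var(t_k')
\]
Let $T$ consist of the standard equality theory for $C$, the iff axiom
for the list constructor, and the completed definitions of
\begin{align*}
&\hat r(\tup{\St|X},\tup{\St|Y})\leftarrow r(X,Y)
  && r\in\{p,q_1,\ldots,q_n\}\\
&h_j(\tup{\Sigma_j|t_j},\tup{\Sigma_{j+1}|t_j'})\leftarrow
  && j=0,\ldots,n
\end{align*}
Then $T$ and $C$ logically imply $\hat C$.
\end{theorem}

\begin{proof}
In a model of $T$ and $C$, let the values $u_j,u_j'$ of $U_j,U_j'$
satisfy the body of $\hat C$. The definition of $h_j$ provides a
valuation $\nu_j$ with
\[
u_j=\nu_j(\tup{\Sigma_j|t_j}),\qquad
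u_j'=\nu_j(\tup{\Sigma_{j+1}|t_j'})
\]
For $j=1,\ldots,n$, the subgoal $\hat q_j(u_{j-1}',u_j)$ then says that
\[
\nu_{j-1}(\Sigma_j)=\nu_j(\Sigma_j)
\qquad\text{and}\qquad
q_j(\nu_{j-1}(t_{j-1}'),\nu_j(t_j))
\]
By~\eqref{cancel}, $\nu_{j-1}$ and $\nu_j$ agree on $\Pi_j\cup\{\St\}$.

By condition~2, there is a valuation $\nu$ agreeing with $\nu_i$ on
$\var(t_i)$ for every $i$. It also agrees with $\nu_k$ on $\var(t_k')$
for every $k$. Indeed, by condition~1 a variable $X$ of $t_k'$ occurs
in some $t_i$ with $i\le k$. Thus $X\in\Pi_j$ whenever $i<j\le k$, and
$\nu(X)=\nu_i(X)=\cdots=\nu_k(X)$.

Hence $\nu$ satisfies the body of $C$, and so its head:
$p(\nu_0(t_0),\nu_n(t_n'))$ holds. As $\Sigma_0=\Sigma_{n+1}=\St$ and
$\nu_0(\St)=\nu_n(\St)$, we obtain $\hat p(u_0,u_n')$.
\end{proof}

Conversely, $T$ and $\hat C$ imply $C$. If $\nu$ satisfies the body of
$C$, then the values $u_j=\nu(\tup{\Sigma_j|t_j})$ and
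$u_j'=\nu(\tup{\Sigma_{j+1}|t_j'})$ satisfy the body of $\hat C$, and
$\hat p(u_0,u_n')$ gives $p(\nu(t_0),\nu(t_n'))$.

\section{Correctness of the Conversion of Definite Programs}
\label{definite}

\subsection{The theorem}

Now let $C$ be any definite clause:
\begin{equation}
p(\tilde t_0)\leftarrow q_1(\tilde t_1),\ \ldots,\ q_n(\tilde t_n)
\qquad n\ge0
\label{defcl}
\end{equation}
In the absence of modes, Rosenblueth lets each call return its whole
input, and uses throughout the clause a single stack $\Sigma$ for
\[
\Pi=\bigcup_{i=0}^{n}\var(\tilde t_i)\ \setminus\
    \bigcap_{i=0}^{n}\var(\tilde t_i)
\]
A variable outside $\Pi$ occurs in every atom. Consequently,
\emph{each term $\tup{\Sigma|\tilde t_i}$ contains all the variables of
$C$}.

\begin{example}
For the clause $a([A|L],M,[A|N])\leftarrow a(L,M,N)$ we have
$\Pi=\{A\}$, and the unit clauses are
\begin{align*}
&h_0(\tup{\St,[A|L],M,[A|N]},\ \tup{[A|\St],L,M,N})\leftarrow\\
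&h_1(\tup{[A|\St],L,M,N},\ \tup{\St,[A|L],M,[A|N]})\leftarrow
\end{align*}
The call between them forces their valuations to give the same value to
$\tup{[A|\St],L,M,N}$. These valuations therefore agree on all five
variables, and there is nothing left to combine.
\exend
\end{example}

It costs nothing to leave both the stack and the set of iff axioms as
parameters.

\begin{theorem}
\label{thm:definite}
Let $C$ be the definite clause~\eqref{defcl}, let $\Sigma$ be a stack
for a subset of $\var(C)$, and put
\[
s_0=s_{n+1}=\tup{\St|\tilde t_0},\qquad
s_i=\tup{\Sigma|\tilde t_i}\quad(i=1,\ldots,n)
\]
Let $F$ be a set of function symbols, containing the list constructor,
such that every variable of $C$ is $F$-visible in each of
$s_1,\ldots,s_n$. Let $T$ consist of the standard equality theory for
$C$, the iff axioms for $F$, and the completed definitions of
\begin{align*}
&\hat r(\tup{\St|\tilde X},\tup{\St|\tilde X})\leftarrow r(\tilde X)
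  && r\in\{p,q_1,\ldots,q_n\}\\
&h_i(s_i,s_{i+1})\leftarrow && i=0,\ldots,n
\end{align*}
where $\tilde X$ is a tuple of distinct variables other than $\St$.
Then $T$ and $C$ logically imply $\hat C$.
\end{theorem}

\begin{proof}
In a model of $T$ and $C$, let the values $u_i,u_i'$ of $U_i,U_i'$
satisfy the body of $\hat C$. The definition of $h_i$ provides a
valuation $\nu_i$ with $u_i=\nu_i(s_i)$ and $u_i'=\nu_i(s_{i+1})$.
For $i=1,\ldots,n$, the subgoal $\hat q_i(u_{i-1}',u_i)$ then says that
\[
\nu_{i-1}(s_i)=\nu_i(s_i)
\qquad\text{and}\qquad
q_i(\nu_i(\tilde t_i))
\]
By~\eqref{cancel}, all the $\nu_i$'s agree on $\var(C)\cup\{\St\}$.
Hence $\nu_0$ satisfies the body of $C$, so that $p(\nu_0(\tilde t_0))$
holds. As $u_0=u_n'=\nu_0(\tup{\St|\tilde t_0})$, we obtain
$\hat p(u_0,u_n')$.
\end{proof}

The visibility condition holds in each of the following cases.
\begin{enumerate}
\item[(a)] $C$ is arbitrary, $\Sigma$ is a stack for $\Pi$, and $F$
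contains the function symbols of $C$. This is Theorem~2 of \citep{r02},
with the injectivity axioms made explicit.
\item[(b)] $\Sigma$ is a stack for $\Pi$, $F$ contains only the list
constructor, and each variable of $C$ outside $\Pi$ has, in each body
atom, an occurrence enclosed by no other function symbol. This is the
same theorem with exactly its listed axioms. It covers every clause
whose terms are built from variables, constants, and lists.
\item[(c)] $C$ is arbitrary, $\Sigma$ is a stack for $\var(C)$, and $F$
contains only the list constructor. The listed axioms thus suffice for
all clauses if every variable is pushed, an option that Rosenblueth
mentions and sets aside for economy.
\end{enumerate}

The converse implication again needs just one valuation. If $\nu$
satisfies the body of $C$, then $u_i=\nu(s_i)$ and $u_i'=\nu(s_{i+1})$
satisfy the body of $\hat C$, whose head gives $p(\nu(\tilde t_0))$.

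\subsection{The role of injectivity}

The proofs of the two theorems are complete. It remains to justify the
additional axioms in case~(a).

\begin{proposition}
\label{counter}
Fix a domain and an interpretation of the function symbols in which the
list constructor is injective but some symbol $f$ is not. Let $C$ be
$p(\tilde X)\leftarrow q(f(\tilde X))$, with $\tilde X$ a tuple of
distinct variables, and let $\Sigma$ be the stack for $\Pi$. Then the
predicates can be interpreted so that $C$, its standard equality
theory, the iff axiom for the list constructor, and the completed
definitions in Theorem~\ref{thm:definite} are true, while $\hat C$ is
false.
\end{proposition}

\begin{proof}
Here $\Pi=\emptyset$ and $\Sigma=\St$. Let $=$ be identity, let $p$ and
$q$ be true everywhere, and interpret the new predicates by their
completed definitions. All the premises are then true. Choose
$\tilde a\ne\tilde b$ with $f(\tilde a)=f(\tilde b)=c$, and any
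element $w$. The atoms
\[
h_0(\tup{w|\tilde a},\tup{w,c}),\qquad
\hat q(\tup{w,c},\tup{w,c}),\qquad
h_1(\tup{w,c},\tup{w|\tilde b})
\]
are true. But $\hat p(\tup{w|\tilde a},\tup{w|\tilde b})$ is false,
because its arguments differ and $\hat p$ relates only equal elements.
\end{proof}

For a concrete instance, take the ground terms built from $[\,]$ and
the list constructor, and let a unary $f$ send all of them to $[\,]$.
So Theorem~2 of \citep{r02}, read with only its listed axioms, is
false. Its derivation uses more at the step that folds equations
between variables into equations between the arguments of $q_i$. For
our clause, that step replaces the subgoal $X_0=X_1$ by
$f(X_0)=f(X_1)$, which presupposes that $f$ is injective.

Case~(a) and Proposition~\ref{counter} together show that our
correction is the weakest possible assumption on the function symbols.
Among their interpretations with an injective list constructor, those
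over which the implication holds for all clauses are precisely those in
which every function is injective.

Herbrand interpretations have this property, so the correction has no
effect on programs. For a definite program $P$, let $\hat P$ consist of
the clauses $\hat C$ and the unit clauses for the $h_i$'s, for all
$C\in P$. We use Rosenblueth's stacks for $\Pi$, and different $h_i$'s
for different clauses. The next statement involves no equality axioms.

\begin{corollary}
For every predicate $p$ of $P$ and all terms $s,\tilde t$,
\[
P\models\forall\,p(\tilde t)
\qquad\text{iff}\qquad
\hat P\models\forall\,\hat p(\tup{s|\tilde t},\tup{s|\tilde t})
\]
\end{corollary}

\begin{proof}
Replacing variables by new constants, we may assume that $s$ and
$\tilde t$ are ground. Recall that a ground atom follows from a
definite program iff it is true in all Herbrand models of that program
\citep{lloyd}; we take these over all the function symbols involved.

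Assume the right-hand side. Extend a Herbrand model of $P$ to the new
predicates by their completed definitions. By case~(a), the result is a
model of $\hat P$. Hence it satisfies
$\hat p(\tup{s|\tilde t},\tup{s|\tilde t})$, and so $p(\tilde t)$.

Assume the left-hand side. In a model of $\hat P$, declare
$r(\tilde a)$ true iff $\hat r(\tup{w|\tilde a},\tup{w|\tilde a})$
holds for every $w$. If $\nu$ satisfies the body of a clause $C\in P$,
then $u_i=\nu(s_i)$ and $u_i'=\nu(s_{i+1})$ satisfy the body of
$\hat C$, whatever value is given to $\St$. Thus $\nu$ satisfies the
head of $C$. We have a model of $P$, so $p(\tilde t)$ is true, and
therefore so is $\hat p(\tup{s|\tilde t},\tup{s|\tilde t})$.
\end{proof}

\section{Concluding Remarks}

\subsection{Contributions}

Both conversion theorems follow by reading one valuation off each unit
clause and comparing neighbours. For moded clauses the valuations can
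be combined, and for definite clauses they coincide. The argument needs
no equation introduction, renaming substitutions, factoring, prechain
form, or soundness conditions for folding. Its one auxiliary fact is
the cancellation rule~\eqref{cancel}, whose use also reveals the axioms
missing from the original statement for definite clauses.

\subsection{Related work}

The closest work is \citep{r02}, and we know of no other proof of the
two theorems in this generality. That paper reports that the earlier
uses of the moded transformation \citep{r96,rp98} forbade repeated
variables within each $t_i'$ of a nonunit clause. It lifts the
restriction by factoring; with valuations, repeated variables need no
attention.

Combining assignments that agree with their neighbours is not a new
idea. It is the standard reason why pairwise consistency implies global
consistency for acyclic database schemes \citep{bfmy}, and the second
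paragraph of the proof of Theorem~\ref{thm:moded} is an instance of it
along a path. The injectivity axioms are part of the equality theory of
\citet{clark}.

\subsection{Future work}

For an individual clause, visibility is sufficient but not necessary.
For instance, $p(f(X))\leftarrow q(f(X))$ implies its chain form
whether or not $f$ is injective, since only the value of $f(X)$
matters. We have not characterised the clauses for which the iff axiom
for the list constructor is enough.

\end{document}
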